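\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp localized upper bounds of heat kernels]{Sharp localized upper bounds of heat kernels for diffusions via backward chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigor'yan and Kajino showed that an on-diagonal bound and an exit time estimate within an open set $U$ control the global heat kernel of a diffusion well inside $U$. We prove a bound on the whole of $U$ whose exponent has the same constant as the exit time estimate, with distances measured after collapsing the complement of $U$ to a point. We also replace their doubling hypothesis by the convergence of an integral of Dudley type, and by a still weaker condition for symmetric processes. For every walk dimension $\beta\geq2$, examples show that the exponent, the correction factors for general diffusions, and both conditions are sharp.
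\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a Hunt process $X$ on a locally compact separable metric space $(M,d)$, and a $\sigma$-finite Borel measure $\mu$ on $M$. We study the heat kernel $p_t(x,y)$, that is, the $\mu$-density of $\PP_x[X_t\in dy]$, and estimates of the type
\begin{equation}\label{eq:UHK}
p_t(x,y)\leq CF_t(x,y)\exp\Bigl(-\gamma\bigl(d(x,y)^\beta/t\bigr)^{\frac1{\beta-1}}\Bigr),\qquad\beta>1.
\end{equation}

In the Gaussian case $\beta=2$ the fine form of \eqref{eq:UHK} is well understood. Davies' method \cite{Dav}, extended to general on-diagonal rates in \cite{CKKW}, brings $\gamma$ arbitrarily close to its best value. That value is attained at the cost of a polynomial factor \cite{CS}. When the space is incomplete, the sum of the distances of $x$ and $y$ to infinity enters; see Hsu \cite{Hsu} and Bailleul and Norris \cite{BN}. Local boundedness without doubling is studied in \cite{BSC,HSC}. These works use a smooth structure, or a symmetric semigroup together with suitable cutoff functions.

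For $\beta>2$, as on fractals, the usual route to \eqref{eq:UHK} combines an on-diagonal bound with a tail estimate for exit times from balls \cite{Bar,GH,GHL}. Grigor'yan and Kajino \cite[Theorems 1.1 and 6.2]{GK} localized this route and removed the symmetry assumption. They assume both inputs only in an open set $U$ with $\diam U\leq R$, and they require $F$ to be doubling. They obtain the heat kernel at the points $y$ with $d(y,M\setminus U)>\varepsilon R$, and a bound in which the constant $\gamma$ of the exit time estimate has become $(\varepsilon/5)^{\beta/(\beta-1)}\gamma$. Their theorem underlies the upper bounds for Liouville Brownian motion in \cite{AK,AKKM}, and we know of no sharper result under its hypotheses. The converse passage, from heat kernels to hitting times with almost no loss in the constant, is treated in \cite{LL}.

One would like \eqref{eq:UHK} to hold on all of $U$, with the original $\gamma$ and without doubling. We determine how much of this is true.

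Fix a non-empty open set $U\subset M$ and $R\in(0,\infty]$. Fix also a Borel set $N$ which $X$ almost surely never visits when started outside $N$. Put
\[
\delta(x):=R\wedge d(x,M\setminus U),\qquad D(x,y):=d(x,y)\wedge\bigl(\delta(x)+\delta(y)\bigr).
\]
For $R=\infty$, $D$ is the distance obtained by collapsing $M\setminus U$ to a point. Let $\sigma_S:=\inf\{u\geq0\mid X_u\in S\}$ and $\tau_S:=\inf\{u\geq0\mid X_u\notin S\}$. Given a positive Borel function $F$ and constants $c\geq1$ and $\gamma,c_F,\alpha_F>0$, we consider four conditions.
\begin{itemize}
\item[(C)] For $x\in M\setminus N$, $\PP_x$-a.s., $X_{u-}=X_u$ at every $u>0$ with $X_u\in U$.
\item[(DU)] For $x\in U\setminus N$, $0<t<R^\beta$ and Borel $A\subset U$,
\[
\PP_x[X_t\in A,\ t<\tau_U]\leq\int_AF_t(x,y)\,d\mu(y).
\]
\item[(P)] For $x\in U\setminus N$, $0<r<\delta(x)$ and $t>0$,
\[
\PP_x[\sigma_{M\setminus B(x,r)}\leq t]\leq c\exp\bigl(-\gamma(r^\beta/t)^{\frac1{\beta-1}}\bigr).
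\]
\item[(DB)] For $x,y,z,w\in U$ and $0<s\leq t\leq R^\beta$,
\[
F_s(z,w)\leq c_F\Bigl(\frac{t\vee d(x,z)^\beta\vee d(y,w)^\beta}{s}\Bigr)^{\alpha_F}F_t(x,y).
\]
\end{itemize}
Conditions (DU) and (DB) are those of \cite{GK}. The other two are weaker than their counterparts there: (C) forbids only jumps that land in $U$, and in (P) killing does not count as an exit. We call $X$ \emph{symmetric} if $\mu(N)=0$ and the transition function is $\mu$-symmetric. Our first result is the following; Theorem \ref{thm:main} gives it for general scale functions.

\begin{theorem}\label{thm:A}
Under \textup{(C)} and \textup{(DU)} there is a Borel function $p_t(x,y)$ on $(0,\infty)\times(M\setminus N)\times U$ such that $\PP_x[X_t\in dy]=p_t(x,y)\,d\mu(y)$ on $U$. Assume also \textup{(P)} and \textup{(DB)}, and set
\[
\Lambda:=\gamma\bigl(D(x,y)^\beta/t\bigr)^{\frac1{\beta-1}},\qquad\theta:=\frac t{1+\Lambda}\wedge\delta(y)^\beta.
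\]
Then for all $t>0$, $x\in M\setminus N$ and $y\in U$,
\begin{equation}\label{eq:main}
p_t(x,y)\leq CF_\theta(y,y)\,e^{-\Lambda}\times
\begin{cases}
1&\text{if }d(x,y)\leq\delta(x),\\
(1+\Lambda)^C&\text{if $X$ is symmetric},\\
\exp\bigl(C\log^2(2+\Lambda)\bigr)&\text{in every case},
\end{cases}
\end{equation}
where $C$ depends only on $\beta,\gamma,c,c_F,\alpha_F$.
\end{theorem}

This contains the theorem of \cite{GK}, with $(\varepsilon/5)^{\beta/(\beta-1)}\gamma$ replaced by any number below $\varepsilon^{\beta/(\beta-1)}\gamma$ (Remark \ref{rmk:GK}). For $U=M$, $R=\infty$ and $F_t=t^{-\alpha}$ it reads $p_t(x,y)\leq Ct^{-\alpha}(1+\Lambda)^\alpha e^{-\Lambda}$.

The second result dispenses with doubling. For a non-increasing function $f\geq1$ write
\[
\psi(r):=\bigl(\log f(r^\beta)\bigr)^{1-1/\beta}.
\]

\begin{theorem}\label{thm:B}
Assume \textup{(C)}, \textup{(P)}, and \textup{(DU)} with $F_t(x,y)=f(t)$, where $f\geq1$ is non-increasing. Suppose that
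\begin{equation}\label{eq:Dudley}
\int_{0+}\psi(r)\,dr<\infty,\qquad\text{or that $X$ is symmetric and }\lim_{r\downarrow0}r\psi(r)=0.
\end{equation}
Then for $\varepsilon>0$ and $0<\gamma'<\gamma$ there is $C=C(f,R,\beta,c,\gamma,\gamma',\varepsilon)$ such that
\[
p_t(x,y)\leq C\exp\Bigl(-\gamma'\bigl(D(x,y)^\beta/t\bigr)^{\frac1{\beta-1}}\Bigr)
\]
whenever $x\in M\setminus N$, $\delta(y)\geq\varepsilon$ and $t\vee D(x,y)\geq\varepsilon$.
\end{theorem}

Doubling forces $f$ to grow at most polynomially, while \eqref{eq:Dudley} admits $f(t)=\exp(t^{-a})$ for every $0<a<1/(\beta-1)$. The integral has the form of Dudley's entropy integral \cite{Dud}. For $\beta=2$ the symmetric condition is $t\log f(t)\to0$, which is familiar from \cite{BSC}.

The third result concerns optimality. We normalize $\gamma=1$, which can always be achieved by rescaling $d$.

\begin{theorem}\label{thm:C}
Let $\beta\geq2$ and $\gamma=1$.
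\begin{itemize}
\item[(1)] Let $F_t=t^{-\alpha}$ with $\alpha\geq1$. There are $c,c_0>0$ such that each of the following occurs with $\Lambda$ arbitrarily large, for a conservative diffusion satisfying \textup{(DU)}, \textup{(P)} and $\diam U\leq R<\infty$, some $t>0$ and $x\in U$, and all $y$ in a subset of $U$ of positive measure:
\begin{itemize}
\item[(a)] $d(x,y)\leq\delta(x)$ and $p_t(x,y)\geq c_0F_\theta e^{-\Lambda}$;
\item[(b)] $d(x,y)/D(x,y)$ is arbitrarily large and $p_t(x,y)\geq F_\theta\exp(-\Lambda+\frac1{10}\log^2\Lambda)$.
\end{itemize}
\item[(2)] Let $R=1$ and let $f$ be non-increasing on $(0,1]$ with $f(s)\geq s^{-2}$.
\begin{itemize}
\item[(a)] If $\int_{0+}\psi=\infty$, there is a conservative diffusion satisfying \textup{(P)}, \textup{(DU)} with $F=f$, and $\diam U\leq1$, for which no version of $p_1$ is bounded on $M\times\{\delta\geq1/4\}$.
\item[(b)] If $\limsup_{r\downarrow0}r\psi(r)>0$, the conclusion of Theorem \ref{thm:B} fails for some symmetric diffusion with killing that satisfies \textup{(P)} and \textup{(DU)} with $F=f$.
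\end{itemize}
\end{itemize}
\end{theorem}

Thus \eqref{eq:UHK} on all of $U$ is false in general, even with $D$ in place of $d$ and with a polynomial correction. The first and third bounds in \eqref{eq:main} are optimal apart from the value of $C$, already under the hypotheses of \cite{GK}. We do not prove optimality for $1<\beta<2$, and we do not find the best power of $1+\Lambda$ in the symmetric case.

The upper bounds come from splitting the event $\{X_t\in A\}$ according to how long the path has stayed near $A$ just before time $t$. Shrinking balls are also used in \cite[Proposition 6.5]{GK}, with successive hitting times. Here the times are deterministic and are counted backward from $t$. Earlier excursions out of $U$ then play no role, and the multiple Dynkin--Hunt formula is not needed. The outcome is a mean value inequality which bounds $p_t(x,y)$ by the probability of visiting a small ball around $y$.

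Section \ref{sec:basics} fixes the framework and constructs the heat kernel. The chaining inequality is proved in Section \ref{sec:chain}, and hitting probabilities are estimated in Section \ref{sec:hit}. Section \ref{sec:upper} combines the two to prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:opt} proves Theorem \ref{thm:C}.

\begin{notation}
We write $B(y,r):=\{z\in M\mid d(z,y)<r\}$ and $\cB(y,r):=\{z\in M\mid d(z,y)\leq r\}$. By convention $\inf\emptyset=\infty$, and the supremum of an empty family of non-negative numbers is $0$. Unless stated otherwise, $C$ denotes a constant which may change at each occurrence and depends only on the constants in the hypotheses, not on $R$.
\end{notation}

\section{Basics and localized existence of the heat kernel}\label{sec:basics}

Put $\cP_t(x,A):=\PP_x[X_t\in A]$ and, for open $V$, $\cP^V_t(x,A):=\PP_x[X_t\in A,\ t<\tau_V]$. We use the following standard facts; see \cite[Section 2 and Propositions 3.2, 3.4]{GK}. These kernels are Borel in $(t,x)$. The first entrance into a Borel set after a stopping time is a stopping time. For a stopping time $\sigma$,
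\[
\PP_x[X_t\in A,\ \sigma<t]=\EE_x[\cP_{t-\sigma}(X_\sigma,A);\ \sigma<t].
\]

As in \cite{GK}, we allow a general scale function. Let $\Psi$ be a homeomorphism of $[0,\infty)$ such that, for some $c_\Psi\geq1$ and $1<\beta_1\leq\beta_2$,
\begin{equation}\label{eq:Psi}
c_\Psi^{-1}(r'/r)^{\beta_1}\leq\Psi(r')/\Psi(r)\leq c_\Psi(r'/r)^{\beta_2}\qquad(0<r\leq r').
\end{equation}
Fix $\bar\gamma>0$ and define
\[
\Phi(a,t):=\sup_{r>0}\Bigl\{\frac{\bar\gamma a}{r}-\frac t{\Psi(r)}\Bigr\}\qquad(a\geq0,\ t>0),
\]
with $\Phi(a,\infty):=0$ and $\Psi(\infty):=\infty$. This is $\Phi(\bar\gamma a,t)$ in the notation of \cite{GK}. \emph{From now on, $R^\beta$ and $d(\cdot,\cdot)^\beta$ in \textup{(DU)} and \textup{(DB)} are replaced by $\Psi(R)$ and $\Psi(d(\cdot,\cdot))$, and the right-hand side of \textup{(P)} by $ce^{-\Phi(r,t)}$.} The setting of Section \ref{sec:intro} is the case $\Psi(r)=r^\beta$, $\gamma=(\beta-1)(\bar\gamma/\beta)^{\beta/(\beta-1)}$. By monotonicity, (P) extends to $r=\delta(x)$ when this is finite. Note also that $\delta(z)\geq\delta(y)-d(y,z)$.

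\emph{Condition \textup{(C)} is assumed throughout Sections \textup{\ref{sec:basics}--\ref{sec:upper}}.}

\begin{lemma}\label{lem:cross}
Let $x\in M\setminus N$, $y\in U$ and $0<\ell<\delta(y)$. Then $\PP_x$-a.s.\ the following holds. If $u_1<u_2$, $X_{u_1}\notin B(y,\ell)$ and $X_{u_2}\in\cB(y,\ell)$, then the first entrance $\sigma$ into $\cB(y,\ell)$ from time $u_1$ on satisfies $d(X_\sigma,y)=\ell$.
\end{lemma}

\begin{proof}
The path is alive up to time $u_2$, so $X_\sigma\in\cB(y,\ell)\subset U$ by right-continuity. This settles the case $\sigma=u_1$. If $\sigma>u_1$, then $X_\sigma=X_{\sigma-}\notin B(y,\ell)$ by (C).
\end{proof}

\begin{proposition}\label{prop:exist}
Assume \textup{(DU)}. There is a Borel function $p:(0,\infty)\times(M\setminus N)\times U\to[0,\infty)$ with $\cP_t(x,dy)=p_t(x,y)\,d\mu(y)$ on $U$ and with the following property. If $\cP_t(x,A)\leq H\mu(A)$ for all Borel subsets $A$ of some neighborhood of $y$, then $p_t(x,y)\leq H$.
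\end{proposition}

\begin{proof}
Let $A\subset U$ be Borel with $\mu(A)=0$. For $0<s<t\wedge\Psi(R)$, the Markov property and (DU) give
\[
\PP_x[X_t\in A,\ X_u\in U\text{ for all }u\in[t-s,t]]=\EE_x[\cP^U_s(X_{t-s},A)]=0.
\]
By (C) these events increase a.s.\ to $\{X_t\in A\}$ as $s\downarrow0$. Hence $\cP_t(x,\cdot)\ll\mu$ on $U$.

We choose the density as in \cite[Proposition 5.6]{GK}. Take refining countable Borel partitions of $U$, the $k$-th into cells of finite measure and diameter at most $1/k$. Let $A_k(y)$ be the cell containing $y$. Define $p_t(x,y):=\liminf_k\cP_t(x,A_k(y))/\mu(A_k(y))$, with $0/0:=0$, and replace infinite values by $0$. This function is Borel, and it is a density by the martingale convergence theorem. The last assertion holds because $A_k(y)$ shrinks to $y$.
\end{proof}

We always work with this version of $p$.

\section{A backward chaining inequality}\label{sec:chain}

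For $x\in M\setminus N$, $y\in U$ and $0<s\leq t$, put
\[
\Pi(s,r):=\PP_x\bigl[X_u\in\cB(y,r)\text{ for some }u\in[t-s,t]\bigr].
\]
The following inequality needs no hypothesis other than (C).

\begin{theorem}\label{thm:chain}
Let $t\geq s_0>s_1>\cdots\to0$ and $\delta(y)>r_0\geq r_1\geq\cdots\geq r_\infty>0$. For $n\geq1$ let $0<r_n'\leq r_n$ with $r_n'<r_{n-1}$. Put $B_n:=B(y,r_n)$ and $B_n':=B(y,r_n')$. For a Borel set $A\subset B(y,r_\infty)$ define
\[
a_n(S):=\sup_{z\in S\setminus N}\cP^{B_n}_{s_n}(z,A),\qquad
q_n:=\sup_{z\notin N,\ d(z,y)=r_{n-1}}\PP_z[\sigma_{B_n'}\leq s_{n-1}].
\]
Then
\[
\cP_t(x,A)\leq\Pi(s_0,r_0)\Bigl\{a_0(B_0)+\sum_{n\geq1}\bigl(q_na_n(B_n')+a_n(B_n\setminus B_n')\bigr)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Write $\Pi:=\Pi(s_0,r_0)$, $t_n:=t-s_n$ and $E_n:=\{X_u\in B_n\text{ for all }u\in[t_n,t]\}$. On $\{X_t\in A\}$ we have $X_{t-}=X_t\in B(y,r_\infty)$ by (C), so $E_n$ occurs for large $n$. Considering the least such $n$, we get
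\[
\cP_t(x,A)\leq\PP_x[E_0,\ X_t\in A]+\sum_{n\geq1}\PP_x[E_n\setminus E_{n-1},\ X_t\in A].
\]
By the Markov property at $t_n$, for $G\in\mathcal F_{t_n}$ and Borel $S\subset B_n$,
\begin{equation}\label{eq:Markov}
\PP_x[G,\ X_{t_n}\in S,\ E_n,\ X_t\in A]\leq\PP_x[G,\ X_{t_n}\in S]\,a_n(S).
\end{equation}
Since $\PP_x[X_{t_n}\in B_n]\leq\Pi$, this bounds the first term by $\Pi a_0(B_0)$. It also bounds the part of the $n$-th term with $X_{t_n}\notin B_n'$ by $\Pi a_n(B_n\setminus B_n')$.

Now suppose that $E_n\setminus E_{n-1}$ occurs and $X_{t_n}\in B_n'$. The path is outside $B_{n-1}$ at some time in $[t_{n-1},t_n)$. Let $\sigma$ be its first visit to the sphere $\{d(\cdot,y)=r_{n-1}\}$ from time $t_{n-1}$ on. Then $\sigma\leq t_n$ by Lemma \ref{lem:cross}. The strong Markov property at $\sigma$ gives
\[
\PP_x[\sigma\leq t_n,\ X_{t_n}\in B_n']\leq\PP_x[\sigma\leq t_n]\,q_n\leq\Pi q_n.
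\]
Apply \eqref{eq:Markov} with $G=\{\sigma\leq t_n\}$ and $S=B_n'$ to finish the proof.
\end{proof}

\section{Hitting probability estimates}\label{sec:hit}

In this section we assume (P) and prove the following.

\begin{theorem}\label{thm:hit}
Let $x\in M\setminus N$, $y\in U$, $0<r<\delta(y)$ and $t>0$. Put $\Lambda_r:=\Phi((D(x,y)-r)^+,t)$. Then
\[
\PP_x[\sigma_{\cB(y,r)}\leq t]\leq\exp\bigl(-\Lambda_r+C\log^2(2+\Lambda_r)\bigr).
\]
If $d(x,y)\leq\delta(x)$, the right-hand side can be replaced by $ce^{-\Lambda_r}$.
\end{theorem}

By its definition, $\Phi$ is non-decreasing in $a$, non-increasing in $t$, and subadditive:
\begin{equation}\label{eq:subadd}
\Phi(a+a',t+t')\leq\Phi(a,t)+\Phi(a',t').
\end{equation}
By \cite[Lemma 5.7]{GK} and \eqref{eq:Psi},
\begin{equation}\label{eq:PhiPsi}
C^{-1}\min_{k=1,2}\bigl(\Psi(a)/t\bigr)^{\frac1{\beta_k-1}}\leq\Phi(a,t)\leq C\max_{k=1,2}\bigl(\Psi(a)/t\bigr)^{\frac1{\beta_k-1}}.
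\end{equation}

\begin{lemma}\label{lem:Phi}
Let $\Lambda=\Phi(a,t)$ and $0\leq h\leq\frac a{1+\Lambda}\vee\Psi^{-1}\bigl(\frac t{1+\Lambda}\bigr)$. Then $\Phi((a-h)^+,t)\geq\Lambda-C$.
\end{lemma}

\begin{proof}
We may assume $a>0$. With $\Gamma:=(2c_\Psi)^{1/(\beta_1-1)}$ we have $\Psi(\Gamma r)\geq2\Gamma\Psi(r)$. Hence
\[
\frac{2\bar\gamma a}r-\frac t{\Psi(r)}\leq2\Gamma\Bigl(\frac{\bar\gamma a}{\Gamma r}-\frac t{\Psi(\Gamma r)}\Bigr)\leq2\Gamma\Lambda\qquad\text{for all }r>0.
\]
The supremum defining $\Lambda>0$ is attained at some $r_*$, and the last display gives $t/\Psi(r_*)\leq\bar\gamma a/r_*\leq2\Gamma\Lambda$. Therefore $h\leq Cr_*$, by \eqref{eq:Psi}. Finally, $\Phi((a-h)^+,t)\geq\Lambda-\bar\gamma h/r_*$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $z\in M\setminus N$, let $0\leq a\leq\delta(z)$ be finite, and let $S\subset M$ be closed with $z\notin S$ and $S\cap B(z,a)=\emptyset$. Then
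\[
\EE_z\bigl[e^{\lambda\Phi(a,\sigma_S)}\bigr]\leq c/(1-\lambda)\qquad\text{for }0<\lambda<1.
\]
\end{lemma}

\begin{proof}
We have $\sigma_S>0$ a.s., and the case $a=0$ is trivial. For $v>0$ the set $\{u\mid\Phi(a,u)>v\}$ is an interval with left endpoint $0$, and $\PP_z[\sigma_S\leq u]\leq ce^{-v}$ for each $u$ in it by (P). So $\PP_z[\Phi(a,\sigma_S)>v]\leq ce^{-v}$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:hit}}]
Write $D:=D(x,y)$. We may assume $D>r$. If $d(x,y)\leq\delta(x)$, then $D=d(x,y)$ and $\cB(y,r)$ is disjoint from $B(x,D-r)$, so (P) gives the claim.

In general put $b:=D\wedge\delta(y)>r$ and $a:=D-b$. Then $a\leq\delta(x)$ and $a+b\leq d(x,y)$. Let
\[
k:=\lceil\log_2(2+\Lambda_r)\rceil+1,\qquad h_i:=2^{i-k}(b-r),\qquad\sigma_i:=\sigma_{\cB(y,b-h_i)}\quad(1\leq i\leq k).
\]
Thus $\sigma_k=\sigma_{\cB(y,r)}$. On $\{\sigma_i<\infty\}$ the point $z=X_{\sigma_i}$ satisfies $d(z,y)=b-h_i$ by Lemma \ref{lem:cross}. Hence $\delta(z)\geq h_i$, and $B(z,h_i)$ is disjoint from $\cB(y,b-h_{i+1})$. Likewise $B(x,a)$ is disjoint from $\cB(y,b-h_1)$. On $\{\sigma_k<\infty\}$ set
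\[
Z:=\Phi(a,\sigma_1)+\sum_{i=1}^{k-1}\Phi(h_i,\sigma_{i+1}-\sigma_i).
\]
Take $\lambda:=1-1/(2+\Lambda_r)$. Lemma \ref{lem:exp} and the strong Markov property at $\sigma_{k-1},\dots,\sigma_1$ give
\[
\EE_x[e^{\lambda Z};\ \sigma_k<\infty]\leq\bigl(c(2+\Lambda_r)\bigr)^k.
\]
We have $a+\sum_{i<k}h_i=D-r-h_1$ and $h_1\leq(D-r)/(1+\Lambda_r)$. So on $\{\sigma_k\leq t\}$, \eqref{eq:subadd} and Lemma \ref{lem:Phi} yield $Z\geq\Lambda_r-C$, and thus $\lambda Z\geq\Lambda_r-C$. Markov's inequality completes the proof.
\end{proof}

\section{Localized upper bounds of heat kernels}\label{sec:upper}

In this section we assume (DU) and (P), and $x\in M\setminus N$, $y\in U$, $t>0$ are arbitrary. Theorem \ref{thm:A} is a special case of Proposition \ref{prop:exist} and the next theorem.

\begin{theorem}\label{thm:main}
Assume \textup{(DB)}. Then \eqref{eq:main} holds with
\[
\Lambda:=\Phi(D(x,y),t),\qquad\theta:=\frac t{1+\Lambda}\wedge\Psi(\delta(y)),
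\]
and with $C$ depending only on $c_\Psi,\beta_1,\beta_2,\bar\gamma,c,c_F,\alpha_F$.
\end{theorem}

Both this and Theorem \ref{thm:B} rest on a mean value inequality, in which no doubling is assumed.

\begin{theorem}\label{thm:MV}
Let $0<r\leq\delta(y)/2$ be finite, $0<s\leq t$ and $s<\Psi(R)$. Let $f$ be non-increasing on $(0,s]$ with $F_u(z,w)\leq f(u)$ for $z,w\in B(y,r)$. For $n\geq1$ put
\[
m_n:=n+\log\frac{f(2^{-n}s)}{f(s)},\qquad\ell_n:=\frac{2m_n}{\bar\gamma}\,\Psi^{-1}\Bigl(\frac{2^{1-n}s}{m_n}\Bigr).
\]
Suppose that $\sum_n\ell_n<r$, or that $X$ is symmetric and $\sup_n\ell_n\leq r/5$. Then
\[
p_t(x,y)\leq3cf(s)\,\Pi(s,r).
\]
\end{theorem}

\begin{proof}
Let $s_n:=2^{-n}s$. Testing the supremum in $\Phi(\ell_n,s_{n-1})$ at $\Psi^{-1}(s_{n-1}/m_n)$ gives $\Phi(\ell_n,s_{n-1})\geq m_n$. Therefore
\begin{equation}\label{eq:gain}
f(s_n)e^{-\Phi(\ell_n,s_{n-1})}\leq f(s)e^{-n}.
\end{equation}
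We apply Theorem \ref{thm:chain} with $r_0=r$. By (DU), $a_n(B_n)\leq f(s_n)\mu(A)$. Also $\delta\geq r$ on $\cB(y,r)$, so (P) applies to all the balls used below.

If $\sum_n\ell_n<r$, take $r_n'=r_n:=r_{n-1}-\ell_n$ and $r_\infty:=\lim_nr_n>0$. Then $q_n\leq ce^{-\Phi(\ell_n,s_{n-1})}$, and \eqref{eq:gain} gives
\[
\cP_t(x,A)\leq2cf(s)\Pi(s,r)\mu(A)\qquad\text{for }A\subset B(y,r_\infty).
\]
Proposition \ref{prop:exist} yields the claim.

In the symmetric case take $r_n:=r$, $r_n':=r/2$ and $r_\infty:=r/10$. The same bound on $q_n$ holds. To estimate $a_n(B_n\setminus B_n')$ we use the classical splitting at the middle time, as in \cite{Bar}. Write $B:=B(y,r)$, $u:=s_{n+1}$ and $\ell:=r/5$. Let $z\in B\setminus N$ with $d(z,y)\geq r/2$, so that $d(z,A)\geq2\ell$. Split
\[
\cP^B_{2u}(z,A)=\int\cP^B_u(z,dw)\,\cP^B_u(w,A)
\]
according to whether $w\in B(z,\ell)$. By (P) and (DU), the points outside $B(z,\ell)$ contribute at most $ce^{-\Phi(\ell,u)}f(u)\mu(A)$. By (DU), symmetry and (P), the points inside contribute at most
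\[
f(u)\int_{B(z,\ell)}\cP_u(w,A)\,d\mu(w)=f(u)\int_A\cP_u(y',B(z,\ell))\,d\mu(y')\leq ce^{-\Phi(\ell,u)}f(u)\mu(A).
\]
Since $\Phi(\ell,u)\geq\Phi(\ell_{n+1},s_n)$, \eqref{eq:gain} gives $a_n(B_n\setminus B_n')\leq2cf(s)e^{-n-1}\mu(A)$. We sum over $n$ and conclude as before.
\end{proof}

\begin{proposition}\label{prop:MV}
Assume \textup{(DB)}. For every sufficiently small $\eta\in(0,1)$, depending only on the constants, there is $C_\eta$ such that
\[
p_t(x,y)\leq C_\eta F_\vartheta(y,y)\,\Pi\bigl(\eta\vartheta,\tfrac12\Psi^{-1}(\vartheta)\bigr)\qquad\text{for }0<\vartheta\leq t\wedge\Psi(\delta(y)).
\]
\end{proposition}

\begin{proof}
Let $r:=\frac12\Psi^{-1}(\vartheta)$ and $s:=\eta\vartheta$. By (DB) we may take $f(u)=c_F(\vartheta/u)^{\alpha_F}F_\vartheta(y,y)$ in Theorem \ref{thm:MV}. Then $m_n=(1+\alpha_F\log2)n$, and $\ell_n\leq Cn(2^{-n}\eta)^{1/\beta_2}r$ by \eqref{eq:Psi}. So $\sum_n\ell_n<r$ for small $\eta$.
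\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Apply Proposition \ref{prop:MV} with $\vartheta=\theta$ and Theorem \ref{thm:hit} with $r=\frac12\Psi^{-1}(\theta)$. Lemma \ref{lem:Phi} gives $\Lambda-C\leq\Lambda_r\leq\Lambda$. This proves the first and third bounds in \eqref{eq:main}.

Now let $X$ be symmetric. By the third bound we may assume $\Lambda\geq1$. The idea is to run the last part of the path backward, so that one ball around $y$ replaces the chain of balls in Theorem \ref{thm:hit}. Put $D:=D(x,y)$ and
\[
b:=D\wedge\delta(y),\quad a:=D-b,\quad h:=\frac b{12(1+\Lambda)},\quad\lambda:=1-\frac1{2+\Lambda},\quad Z(u):=\Phi(b-6h,u).
\]
Let $A\subset B(y,h)$ be Borel, and let $z\notin N$ satisfy $d(z,y)=b-3h$.

Take $y'\in A\setminus N$, $w\in B(z,h)$ and $u>0$. Then $\delta(w)>2h$ and $b-5h<d(y',w)<b-h<\delta(y')$. Use Proposition \ref{prop:MV} for $p_u(y',w)$ with $\vartheta:=u\wedge\theta\wedge\Psi(h)$. Together with the last assertion of Theorem \ref{thm:hit} and (DB), it gives
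\[
p_u(y',w)\leq CF_\vartheta(w,w)e^{-Z(u)}\leq C\Bigl(\frac{\theta\vee\Psi(b)}\vartheta\Bigr)^{\alpha_F}F_\theta(y,y)e^{-Z(u)}.
\]
Here $\theta\leq C\Psi(b)$: this is clear if $b=\delta(y)$, and it follows from $\Lambda\geq1$ and \eqref{eq:PhiPsi} if $b=D$. Moreover, \eqref{eq:Psi} and \eqref{eq:PhiPsi} give
\[
\frac{\Psi(b)}{\theta\wedge\Psi(h)}\leq C(1+\Lambda)^C,\qquad\frac{\Psi(b)}u\leq C(1+Z(u))^C.
\]
Absorbing the power of $1+Z(u)$ into $e^{-(1-\lambda)Z(u)}$, we obtain
\[
p_u(y',w)\leq H(u):=C(1+\Lambda)^CF_\theta(y,y)e^{-\lambda Z(u)}.
\]

By symmetry, $\cP_u(w,A)\leq H(u)\mu(A)$ for $\mu$-a.e.\ $w\in B(z,h)$. The function $H$ is non-decreasing, and $\cP^{B(z,h)}_s(z,\cdot)\ll\mu$ for small $s$ by (DU). Hence the same bound holds at $z$ itself:
\[
\cP_u(z,A)=\lim_{s\downarrow0}\int\cP^{B(z,h)}_s(z,dw)\,\cP_{u-s}(w,A)\leq H(u)\mu(A).
\]

Let $\sigma:=\sigma_{\cB(y,b-3h)}$. Since $d(x,y)\geq b$, Lemma \ref{lem:cross} shows that $d(X_\sigma,y)=b-3h$ when $\sigma<\infty$, and that $\sigma<t$ on $\{X_t\in A\}$. Thus
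\[
\cP_t(x,A)\leq\mu(A)\,\EE_x[H(t-\sigma);\ \sigma<t].
\]
By \eqref{eq:subadd} and Lemma \ref{lem:Phi},
\[
Z(t-\sigma)\geq\Phi(D-6h,t)-\Phi(a,\sigma)\geq\Lambda-C-\Phi(a,\sigma).
\]
Lemma \ref{lem:exp} gives $\EE_x[e^{\lambda\Phi(a,\sigma)}]\leq c(2+\Lambda)$. So $\cP_t(x,A)\leq C(1+\Lambda)^CF_\theta(y,y)e^{-\Lambda}\mu(A)$, and Proposition \ref{prop:exist} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}]
Here $\Psi(r)=r^\beta$. With $\rho_n:=(2^{-n}s)^{1/\beta}$, the lengths in Theorem \ref{thm:MV} satisfy $\ell_n\leq C\rho_n(n+\psi(\rho_n))$. As $\psi$ is non-increasing,
\[
\sum_n\ell_n\leq C\Bigl(\rho_0+\int_0^{\rho_0}\psi\Bigr),\qquad\sup_n\ell_n\leq C\Bigl(\rho_0+\sup_{r\leq\rho_0}r\psi(r)\Bigr).
\]
In both cases of \eqref{eq:Dudley} we have $r\psi(r)\to0$, that is, $s^{1/(\beta-1)}\log f(s)\to0$. Given $\eta\in(0,\frac12)$, we can therefore choose $s_*<\varepsilon\wedge R^\beta$ such that, for all $s\leq s_*$, Theorem \ref{thm:MV} applies with $r=\eta\varepsilon$ and $\log f(s)\leq\eta(\varepsilon^\beta/s)^{1/(\beta-1)}$.

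Take $s:=t\wedge s_*$ and put $Q:=(D(x,y)^\beta/t)^{1/(\beta-1)}$. If $D(x,y)<\varepsilon$, then $t\geq\varepsilon$, so $Q\leq\varepsilon$ and $p_t(x,y)\leq3cf(s_*)$. If $D(x,y)\geq\varepsilon$, then $f(s)\leq f(s_*)e^{\eta Q}$ and $\Lambda_r\geq(1-\eta)^{\beta/(\beta-1)}\gamma Q$. Theorem \ref{thm:hit} also gives $\Pi(s,r)\leq C_\eta e^{-(1-\eta)\Lambda_r}$. It remains to take $\eta$ small.
\end{proof}

\begin{remark}\label{rmk:GK}
Let $\diam U\leq R<\infty$ and $\delta(y)>\varepsilon R$, as in \cite[Theorem 6.2]{GK}. Then $D(x,y)\geq\varepsilon d(x,y)$ for $x\in U$, and $D(x,y)\geq\varepsilon R$ for $x\notin U$. If $t<\Psi(R)$, then $t/\theta\leq C_\varepsilon(1+\Lambda)$. So (DB) and \eqref{eq:PhiPsi} bound $F_\theta(y,y)$ by $C_\varepsilon(1+\Lambda)^C$ times $F_t(x,y)$ for $x\in U$, and by $C_\varepsilon(1+\Lambda)^C$ times $\inf_{U\times U}F_{(2t)\wedge\Psi(R)}$ for $x\notin U$. If $t\geq\Psi(R)$, then $\Lambda\leq C$ and $F_\theta(y,y)\leq C_\varepsilon\inf_{U\times U}F_{\Psi(R)}$. Since $\Phi(\lambda a,t)\leq\lambda\Phi(a,t)$ for $\lambda\leq1$, Theorem \ref{thm:main} yields that theorem with any number below $\varepsilon\bar\gamma$ in place of $\varepsilon\bar\gamma/5$.
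\end{remark}

\begin{remark}
Assume (DB), and suppose that (P) holds with $\tau_{B(x,r)}$ in place of $\sigma_{M\setminus B(x,r)}$, as in \cite{GK}. Let $0<\rho\leq\delta(y)\wedge\Psi^{-1}(t)$. For small $\eta$, the process started in $\cB(y,\rho/2)\setminus N$ stays in $B(y,\rho)$ up to time $\eta\Psi(\rho)$ with probability at least $1/2$. So Proposition \ref{prop:MV} and the strong Markov property give
\[
p_t(x,y)\leq CF_{\Psi(\rho)}(y,y)\,\PP_x[X_t\in B(y,\rho)].
\]
This also passes any large-time decay of the right-hand side to the heat kernel.
\end{remark}

\section{Optimality of the bounds}\label{sec:opt}

Throughout this section $\beta\geq2$, $\gamma=1$ and $\nu:=\beta/(\beta-1)\in(1,2]$, so that $\Phi(r,s)=s(r/s)^\nu$.

\subsection{A family of conservative diffusions}
We start from a killed diffusion on the line with an explicit kernel, and then replace killing by trapping. Fix constants $\lambda\geq0$, $v>0$ and $V\geq1$. Fix a smooth function $K$ on $\RR$ with $K',K'',K'''$ bounded, and an increasing $V$-Lipschitz bijection $\phi$ of $\RR$. Assume that
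\begin{equation}\label{eq:data}
\kappa:=K'-\lambda-\tfrac12v^2\bigl((K')^2-K''\bigr)\geq\tfrac12,\qquad8V^2v^2\leq1.
\end{equation}
Let $W$ be a standard Brownian motion and $\QQ_\xi$ the law of $\xi+u+vW_u$, $u\geq0$. Write $T_{\xi'}$ for the hitting time of $\xi'$, and put
\begin{align*}
k_s(\xi,\xi')&:=\frac1{\sqrt{2\pi v^2s}}\exp\Bigl(\lambda s+K(\xi)-K(\xi')-\frac{(\xi'-\xi-s)^2}{2v^2s}\Bigr),\\
\Theta_s(\xi,\xi')&:=e^{K(\xi)-K(\xi')}\int_{\{T_{\xi'}\leq s\}}e^{\lambda T_{\xi'}}\,d\QQ_\xi.
\end{align*}

\begin{lemma}\label{lem:model}
Let $J\subset\RR$ be open and non-empty, $R<\infty$ and $c_1\geq1$. Let $f$ be a Borel function on $(0,R^\beta]$ with $\inf_ssf(s)>0$. Suppose that
\begin{equation}\label{eq:Theta}
\Theta_s(\xi,\xi')\leq c_1\exp\bigl(-\Phi(|\phi(\xi')-\phi(\xi)|,s)\bigr)
\end{equation}
whenever $s>0$, $\xi\in J$ and $0<|\phi(\xi')-\phi(\xi)|<\dist(\phi(\xi),\phi(\RR\setminus J))$. Define
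\[
m(\xi'):=\sup\bigl\{(1+s^{-1/2})k_s(\xi,\xi')/f(s)\bigm|\xi\in J,\ 0<s\leq R^\beta\bigr\}.
\]
Let $M:=\RR\times[-1,1]$ and $U:=J\times[-1,1]$, with the metric $|\phi(\xi)-\phi(\xi')|\vee\epsilon|\eta-\eta'|$ for a suitable $\epsilon\leq\frac14$. Then there are a Radon measure $\mu$ and a conservative diffusion on $M$ satisfying \textup{(DU)} with $F=f$ and \textup{(P)} with $c=C_0c_1$, for $N=\emptyset$. Moreover, for every $\xi\in\RR$, $t>0$ and non-empty open interval $I\subset J$, every version of $p$ satisfies
\begin{equation}\label{eq:lower}
p_t\bigl((\xi,0),(\xi',\eta')\bigr)\geq\frac{k_t(\xi,\xi')}{C_0m(\xi')}
\end{equation}
on a subset of $I\times(-1,1)$ of positive measure. The constant $C_0$ is absolute.
\end{lemma}

\begin{proof}
In this proof $C$ and $C_1$ are absolute constants. Let $Y$ solve $dY=b(Y)\,du+v\,dW$ with $b:=1-v^2K'$, and put $A_u:=\int_0^u\kappa(Y_s)\,ds\geq u/2$. We use It\^o's formula and Girsanov's theorem. Up to a bounded stopping time $S$, the law of $Y$ weighted by $e^{-A_S}$ equals $\QQ_\xi$ weighted by $\exp(\lambda S+K(\xi)-K(Y_S))$. Hence
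\begin{equation}\label{eq:Girsanov}
\EE_\xi[e^{-A_s};\ Y_s\in d\xi']=k_s(\xi,\xi')\,d\xi',\qquad\EE_\xi[e^{-A_{T_{\xi'}}};\ T_{\xi'}\leq s]=\Theta_s(\xi,\xi').
\end{equation}

Let $Z$ be an independent diffusion on $[-1,1]$ with generator $4\pi^{-2}d^2/d\eta^2$, absorbed at $\pm1$. Its principal eigenvalue is $1$, with eigenfunction $\cos(\pi\eta/2)$. So its density in $(-1,1)$ at time $a$ is at most $C(1+a^{-1/2})e^{-a}$. Its probability of not being absorbed by time $a$ is at most $Ce^{-a}$, and is at least $e^{-a}$ if it starts from $0$.

Put $w:=1+2V\|b\|_\infty$ and $h:=1/(2Vw)$, and choose $\epsilon\leq\frac14$ with $2\epsilon^2\|\kappa\|_\infty\leq1$. Let $X$ be the diffusion $(Y_u,Z_{A_u})$ stopped on reaching the closed set $h\mathbb Z\times\{\pm1\}$. Once its second coordinate is absorbed, its first coordinate moves by at most $h$.

\emph{The measure.} Since $k_s\leq\mathrm{const}\cdot s^{-1/2}$ for $s\leq R^\beta$, the positive lower semi-continuous function $m$ is bounded. On the open strip put $d\mu:=C_1m(\xi')\,d\xi'd\eta'$. By \eqref{eq:Girsanov}, the Lebesgue density of $X_s$ there is at most $C(1+s^{-1/2})k_s(\xi,\xi')$. This gives (DU) on the open strip if $C_1$ is large. From the starting point $(\xi,0)$, the integral of the Lebesgue density over $\eta'$ is at least $k_s(\xi,\xi')$, which gives \eqref{eq:lower}.

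On the two boundary lines let $\mu$ be a large multiple of length measure plus counting measure on $h\mathbb Z\times\{\pm1\}$. Off these atoms the first coordinate of $X_s$ equals $Y_s$, whose density is at most $e^{\|\kappa\|_\infty s}k_s$. As $\inf_ssf(s)>0$, (DU) holds on the lines too.

\emph{Condition \textup{(P)}.} Let $x=(\xi,\eta)\in U$, $0<r<\delta(x)$ and $s>0$. An exit from $B(x,r)$ through the second coordinate requires $r\leq2\epsilon\leq1$. Its probability by time $s$ is at most
\[
2\exp\bigl(-r^2/(2\epsilon^2\|\kappa\|_\infty s)\bigr)\leq2e^{-r^2/s}\leq2e^{1-\Phi(r,s)},
\]
because $\Phi(r,s)=(r^\beta/s)^{\nu-1}\leq1+r^2/s$.

Consider an exit through the first coordinate. If $r\geq ws$, it forces $\sup_{u\leq s}v|W_u|\geq r/(2V)$. By \eqref{eq:data} this has probability at most $2e^{-r^2/s}\leq2e^{-\Phi(r,s)}$.

If $r<ws$, put $r':=(r-Vh)^+$. Then $\Phi(r,s)-\Phi(r',s)\leq2wVh=1$, so we may assume $r'>0$. The exit forces $Y$ to hit one of the two points $\xi'$ with $|\phi(\xi')-\phi(\xi)|=r'$, by time $s$ and not after the absorption of the second coordinate. Conditioning on $Y$ and using \eqref{eq:Girsanov} and \eqref{eq:Theta}, we bound this probability by $Cc_1e^{-\Phi(r',s)}\leq Cc_1e^{1-\Phi(r,s)}$.
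\end{proof}

\subsection{The exponent and the correction factors}

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}(1)}]
Here constants depend only on $\alpha$ and $\beta$. Take $f(s)=s^{-\alpha}$, $\phi(\xi)=\xi$, $V=1$, $v=\frac14$, $\lambda=\nu-1$ and $K(\xi)=\nu\xi-G(\xi)$. The function $G$ is a fixed mollification of
\[
G_0(\xi):=\tfrac12\log(4+\xi^+)\ \text{ in case (a)},\qquad G_0(\xi):=\tfrac18\log^2(4+\xi^+)\ \text{ in case (b)}.
\]
Since $0\leq G_0'\leq\frac18$, we can arrange that $0\leq G'\leq\frac18$, $|G''|\leq1$ and $|G-G_0|\leq C$. Then \eqref{eq:data} holds, and
\begin{gather*}
k_s(\xi,\xi+r)=(\pi s/8)^{-1/2}e^{G(\xi+r)-G(\xi)-E(r,s)},\\
E(r,s):=s+\nu(r-s)+8(r-s)^2/s.
\end{gather*}
Using $|r|\leq s+|r-s|$ and completing the square gives $E(r,s)-|r|/8\geq s/2$. So $k_s\leq Cs^{-1/2}e^{-s/2}$, and $m\leq C$ because $\alpha\geq1$.

For all real $z$ we have $|z|^\nu\leq1+\nu(z-1)+3(z-1)^2$. For $z\geq0$ this follows on multiplying $z^{\nu-1}\leq1+(\nu-1)(z-1)$ by $z$. For $z<0$ it follows from $|z|^\nu\leq(z-1)^2$ and $\nu(1-z)\leq2(z-1)^2$. Hence
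\[
E(r,u)\geq\Phi(|r|,u)+5(r-u)^2/u.
\]
The first passage density of Brownian motion with drift now gives
\begin{align*}
\Theta_s(\xi,\xi+r)&=\int_0^s\frac{|r|}u\,k_u(\xi,\xi+r)\,du\\
&\leq Ce^{G(\xi+r)-G(\xi)}\int_0^s|r|u^{-3/2}e^{-\Phi(|r|,u)-5(r-u)^2/u}\,du.
\end{align*}
The same formula, with variance $\frac18$, shows that $\int_0^\infty|r|u^{-3/2}e^{-4(r-u)^2/u}\,du\leq1$. So the last integral in the display is at most $e^{-\Phi(|r|,s)}$.

For $r\geq1$ we can do better. Outside $[r/2,2r]$ we have $(r-u)^2/u\geq r/2$, so this range contributes at most $e^{-r/2}e^{-\Phi(r,s)}$. On $[r/2,2r]$ we have $ru^{-3/2}\leq Cr^{-1/2}$ and $-\partial_u\Phi(r,u)\geq(\nu-1)/4$, so this range contributes at most $Cr^{-1/2}e^{-\Phi(r,s)}$. Altogether,
\[
\Theta_s(\xi,\xi+r)\leq C(1+r^+)^{-1/2}e^{G(\xi+r)-G(\xi)}e^{-\Phi(|r|,s)}.
\]
As $G$ is non-decreasing, \eqref{eq:Theta} holds with a uniform $c_1$ provided that
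\begin{equation}\label{eq:G}
G_0(\xi+r)-G_0(\xi)\leq C+\tfrac12\log(1+r)\quad\text{for }\xi\in J,\ 0<r<\dist(\xi,\RR\setminus J).
\end{equation}
Let $L$ be large. In both cases we use \eqref{eq:lower} with $I=(L,L+1)$, and we write $y=(\xi',\eta')$.

(a) Here \eqref{eq:G} holds for any $J$. Take $J=(-2L,3L)$, $R=5L$, $x=(0,0)$ and $t=L$. Then $d(x,y)\leq\delta(x)$, $\Lambda=L+O(1)$ and $\theta\asymp1$. Also $k_L(0,\xi')\geq C^{-1}e^{-L}$, since $e^{G(\xi')-G(0)}\asymp L^{1/2}$. This proves (a).

(b) Take $J=(-3L,-1)\cup(0,3L)$ and $R=L^2+6L$. Condition \eqref{eq:G} is trivial for $\xi<-1$. For $0<r<\xi$, concavity of $G_0$ on $[0,\infty)$ gives
\[
G_0(\xi+r)-G_0(\xi)\leq G_0(2r)-G_0(r)\leq\tfrac14\log(4+2r),
\]
so \eqref{eq:G} holds. Let $x=(-L,0)$ and $t=2L$. Then $D(x,y)=\delta(x)+\delta(y)=2L+O(1)$, $\Lambda=2L+O(1)$ and $\theta\asymp1$. Moreover,
\[
k_{2L}(-L,\xi')\geq C^{-1}L^{-1/2}\exp\bigl(-2L+\tfrac18\log^2L\bigr),
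\]
which gives the asserted lower bound for large $L$. Finally, change the metric by stretching the gap $[-1,0]$ to length $L^2$. This affects neither $\delta$, $D(x,y)$, (DU) nor (P). It keeps $\diam U\leq R$ and makes $d(x,y)\geq L^2$.
\end{proof}

\subsection{Necessity of the conditions on the on-diagonal bound}

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}(2)}]
In each case it suffices to construct examples with a common constant $c$ and with arbitrarily large heat kernel at the relevant points. Their disjoint union is then a single example: truncate the metrics at $1$ and put different components at distance $1$.

(a) Here constants are absolute. Put $g_n:=\frac12\log f(2^{-n})$, which increases to $\infty$, and $a_n:=g_n-g_{n-1}$. Since $1-1/\beta=1/\nu$, divergence of the integral gives $\sum_n2^{-n/\beta}g_n^{1/\nu}=\infty$. Since $g_n^{1/\nu}\leq g_0^{1/\nu}+\sum_{i\leq n}a_i^{1/\nu}$, it follows that
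\begin{equation}\label{eq:div}
\sum_n2^{-n/\beta}a_n^{1/\nu}=\infty.
\end{equation}
Let $\chi$ be a smooth probability density supported in $(-\frac12,-\frac14)$. For integers $1\leq n_0<n_1$ take $\lambda=0$ and
\[
K'(\xi):=1+\sum_{n_0<n\leq n_1}a_n2^n\chi(2^n\xi),\qquad\phi(\xi):=\int_0^\xi(K'/2)^{1/\nu}.
\]
The bumps have disjoint supports, and $\int(2^n\chi(2^n\xi))^{1/\nu}d\xi=2^{-n/\beta}\int\chi^{1/\nu}$. Given $n_0$, by \eqref{eq:div} we can therefore choose $n_1$ with $\phi(-2^{-n_0-1})<-\frac12$. Then
\[
J:=\phi^{-1}\bigl((-\tfrac12,\tfrac12)\bigr)\subset(-2^{-n_0-1},1).
\]
Put $V:=1\vee\sup\phi'$, so that $K'\leq2V^2$. Choose $v$ so small that \eqref{eq:data} holds, $v\leq2^{-n_1-2}$ and $2^{-n_1}/(32v^2)\geq g_{n_1}$.

We check \eqref{eq:Theta} with $c_1=1$. Write $\ell:=|\xi'-\xi|$ and $r:=|\phi(\xi')-\phi(\xi)|\leq V\ell$. There are three cases.
\begin{itemize}
\item If $\xi'>\xi$ and $\ell\leq2s$, H\"older's inequality gives
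\[
K(\xi')-K(\xi)=2\int_\xi^{\xi'}(\phi')^\nu\geq2r^\nu\ell^{1-\nu}\geq\Phi(r,s).
\]
\item If $\xi'>\xi$ and $\ell>2s$, then $\Theta_s\leq e^{-\ell^2/(8v^2s)}\leq e^{-V^2\ell^2/s}\leq e^{-\Phi(r,s)}$.
\item If $\xi'<\xi$, then $\QQ_\xi[T_{\xi'}\leq s]\leq e^{-2\ell/v^2}\wedge e^{-\ell^2/(2v^2s)}$. Taking the geometric mean,
\[
\Theta_s\leq\exp\bigl(2V^2\ell-\ell/v^2-\ell^2/(4v^2s)\bigr)\leq e^{-V^2(\ell+\ell^2/s)}\leq e^{-\Phi(r,s)}.
\]
\end{itemize}

Now let $\xi'\in I:=(0,v)$; note that $\delta\geq\frac14$ on $I\times[-1,1]$. We claim that for $\xi\in J$ and $0<s\leq1$,
\begin{equation}\label{eq:cost}
K(\xi')-K(\xi)+\frac{(\xi'-\xi-s)^2}{2v^2s}+\frac12\log f(s)\geq g_{n_1}-1.
\end{equation}
We always have $K(\xi')-K(\xi)\geq-1$, and the other two terms are non-negative. If $s\leq2^{-n_1}$, the last term is at least $g_{n_1}$. If $s>2^{-n_1}$ and $\xi'-\xi\leq3s/4$, the middle term is at least $s/(32v^2)\geq g_{n_1}$. In the remaining case $\xi<-s/2$, so $s<2^{-n_0}$, and $2^{-n-1}<s\leq2^{-n}$ for some $n_0\leq n<n_1$. Then $[\xi,\xi']$ contains the supports of all the bumps of index greater than $n$. Hence $K(\xi')-K(\xi)\geq g_{n_1}-g_n$, while the last term is at least $g_n$. This proves \eqref{eq:cost}.

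Since $sf(s)\geq f(s)^{1/2}$, \eqref{eq:cost} gives $m(\xi')\leq Cv^{-1}e^{-g_{n_1}}$. On the other hand,
\[
k_1(-1,\xi')\geq C^{-1}v^{-1}e^{g_{n_0}-g_{n_1}}.
\]
By \eqref{eq:lower}, $p_1((-1,0),\cdot)\geq C^{-1}e^{g_{n_0}}$ on a subset of $\{\delta\geq\frac14\}$ of positive measure. Let $n_0\to\infty$.

(b) There is $\epsilon\in(0,\frac12)$ such that $\log f(s_*)\geq2\epsilon^\nu s_*^{1-\nu}$ for arbitrarily small $s_*$. For such $s_*$ put $w:=\epsilon/s_*$ and $v^2:=w^{2-\nu}/2$. Let $X$ be $vW$ on $\RR$, killed at rate $w^\nu$. Let $U:=(-\frac12,\frac12)$ and $d\mu:=v^{-1}e^{-w^\nu s_*}dy$. Then $X$ is symmetric, and
\[
p_s(x,y)=(2\pi s)^{-1/2}\exp\bigl(w^\nu(s_*-s)-w^{\nu-2}|x-y|^2/s\bigr).
\]
Since $e^{w^\nu s_*}\leq f(s_*)^{1/2}$ and $s^{-1/2}\leq f(s)^{1/2}$, we have $p_s\leq f(s)$ for $s\leq1$. So (DU) holds.

The probability of reaching distance $r$ alive by time $s$ is at most
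\[
2\bigl(e^{-2rw^{\nu-1}}\wedge e^{-w^{\nu-2}r^2/s}\bigr)\leq2e^{-\Phi(r,s)};
\]
use the first bound if $r\leq ws$ and the second otherwise. So (P) holds with $c=2$.

Take $x=0$, $y=\epsilon/4$ and $t=y/w$. Then $D(x,y)=\epsilon/4$ and $\delta(y)\geq\frac14$, while $p_t(x,y)=(2\pi t)^{-1/2}\exp(\epsilon w^{\nu-1}/2)$. This tends to infinity as $s_*\to0$. The kernel is continuous, so no other version is bounded near these points.
\end{proof}

\begin{remark}
Two further features of Theorem \ref{thm:A} are needed.

First, $\theta$ must be truncated at $\delta(y)^\beta$. For Brownian motion on a circle and a proper arc $U$, (DU) holds with $R=\infty$ and $F_t=C/t$. But $p_t$ converges to a positive constant as $t\to\infty$.

Second, (C) cannot be dropped. Adjoin to planar Brownian motion an isolated state $o$, from which it jumps to the origin at rate $1$, and let $U$ be the unit disc. Then (DU), (DB) and (P) hold, while $p_t(o,\cdot)$ has a logarithmic pole at the origin.
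\end{remark}

\end{document}
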